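# Exact scaling of the typical local density of states across the Aubry-André transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the critical behaviour of the ratio $R=\rho_{typ}/\rho_{avg}$ of the typical to the average local density of states (LDOS) at the band centre of the golden-mean Aubry-André chain. Earlier finite-size fits suggested a correlation length exponent $\nu\ge1$, with best value $1.48$. We prove a scaling law that holds on both sides of the transition, uniformly in the potential strength $h$ and the broadening $\eta$. It gives $\nu=1$ exactly, and shows that the order-parameter exponent $\beta$ exists and is strictly positive. The broadening cuts off the transition at the length $\eta^{-1/z}$, with $z>1$. Consequently, a finite-size collapse with $\eta$ proportional to the mean level spacing measures $z$ and not $\nu$. For the interacting chain we show that $R$ stays bounded away from zero at fixed broadening.

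## I. Introduction

A quasiperiodic potential can drive a localization transition in one dimension. In the Aubry-André (AA) model with unit hopping, the transition occurs at $h_c=2$, and the localization length above it is $1/\ln(h/2)$ [1–3]. This length says little about how extended states become inhomogeneous as $h_c$ is approached from below. In random systems that information is carried by the geometric mean of the LDOS, whose exponent is tied to the multifractality of the critical states [4].

Prasad and Garg [5] studied this order parameter numerically in the AA model, with and without interactions. For free fermions on rings of length $L$, with $\eta$ twice the mean level spacing, they fitted

$$R=L^{-a}\,\bar X\big((h-h_c)L^{1/\nu}\big).\tag{1}$$

They found $\nu\approx1.48$ and $a\approx0.18$, and concluded that $\nu\ge1$. The fit leaves open whether $R$ obeys a power law asymptotically, and why its exponent differs from that of the localization length.

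More is known about spectra and transfer matrices. The dynamical exponent at half filling is numerically $z\approx1.8285$ [6]. Buslaev and Fedotov developed a renormalization that sends the coupling to a power of itself [7]. The closest rigorous results are those of Koch and Kocić, who constructed periodic orbits of the golden-mean renormalization, and of Koch, who proved critical scaling of Fibonacci transfer matrices in a symmetric setting [8]. Recent theorems treat critical diffusion and the dimension of the spectrum for almost every frequency [9]. To our knowledge, none of these controls the geometric mean of the LDOS. That requires wave amplitudes at typical sites, uniformly as both $h-h_c$ and $\eta$ go to zero.

In this work we obtain such control from an explicit self-similarity of the zero-energy equation. Section II defines the model. Section III states and proves the scaling law, and then applies it to finite rings. Section IV gives an elementary bound for the interacting chain, and Section V discusses what remains open.

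## II. Model

We consider spinless fermions with

$$H=-\sum_j(c_j^\dagger c_{j+1}+h.c.)+\sum_j h\cos(2\pi\alpha j+\phi)\,n_j+V\sum_jn_jn_{j+1},$$

where $\alpha=(\sqrt5-1)/2$ and $\phi$ is uniformly distributed. Until Section IV we set $V=0$, and $H$ denotes the one-particle operator. The LDOS at $\omega=0$ is

$$\rho_j=\frac1\pi\Big\langle\delta_j,\frac{\eta}{H^2+\eta^2}\delta_j\Big\rangle,\qquad \rho_{avg}=\langle\rho_j\rangle,\qquad \rho_{typ}=e^{\langle\ln\rho_j\rangle}.$$

Averages are over $\phi$ and over sites. A further average over an energy bin of width $O(\eta)$ changes these quantities only by bounded factors. The chain is infinite unless stated otherwise. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants independent of $h$, $\eta$, $\phi$ and the scale. For symmetric matrices they refer to quadratic forms.

Put $\lambda=h/2$ and $\sigma=\sqrt5-2$, so that

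$$2\alpha=1+\sigma,\qquad 1/\sigma=4+\sigma .$$

Write $\phi=\pi(y-\frac12)$, and write the amplitude at site $j$ as $(-1)^{j(j-1)/2}\psi_j$. Up to a sign at each site, $H$ then acts as

$$(K\psi)_j=\psi_{j+1}-\psi_{j-1}-2\lambda\sin\pi(y+j\sigma)\,\psi_j .$$

The Cauchy-Schwarz inequality gives

$$\pi\rho_0=\sup_{\psi\in\ell^2}\frac{\psi_0^2}{\eta\|\psi\|^2+\eta^{-1}\|K\psi\|^2}.\tag{2}$$

The substitution $\psi_j\to(-1)^j\psi_j$ shows that $\rho_0$ has period one in $y$. We therefore take $y$ uniform in $[0,1)$.

Solutions of $K\psi=0$, which we call zero modes, are propagated by

$$A_\lambda(x)=\begin{pmatrix}2\lambda\sin\pi x&1\\1&0\end{pmatrix},\qquad A_\lambda(x+1)=-JA_\lambda(x)J,\qquad J=\mathrm{diag}(1,-1).$$

Let $\tau y=y+\sigma \bmod 1$ and $y_j=\tau^jy$. For a zero mode, the vectors $\Phi_j=J^{\lfloor y+j\sigma\rfloor}(\psi_j,\psi_{j-1})^T$ obey

$$\Phi_{j+1}=\pm\hat A_\lambda(y_j)\Phi_j,\qquad \hat A_\lambda(y)=J^{\lfloor y+\sigma\rfloor}A_\lambda(y).$$

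## III. LDOS for the non-interacting AA model

### A. The scaling law

**Theorem.** There are constants $z>1$ and $\beta>0$ with the following property. Let

$$\xi=\frac1{|\ln(h/2)|},\qquad \ell=\min(\xi,\eta^{-1/z}).$$

Then, as $\ell\to\infty$,

$$\rho_{avg}\asymp\ell^{\,z-1},\qquad R=\ell^{-\beta+o(1)}\times\begin{cases}1,&h\le2,\\ \eta\,\ell^{z},&h\ge2.\end{cases}\tag{3}$$

The $o(1)$ is uniform over all $(h,\eta)$ with the given $\ell$.

In the limit $\eta\to0$ this gives $R=(2-h)^{\beta+o(1)}$ on the extended side, while on the localized side $R$ vanishes linearly in $\eta$. At the transition $R=\eta^{\beta/z+o(1)}$. On both sides the crossover length is $\xi\asymp|h-2|^{-1}$, so $\nu=1$.

Sections III B–E derive (3) and identify the exponents. Section III F proves the strict inequalities $z>1$ and $\beta>0$.

### B. Exact self-similarity

**Lemma 1.** For some $\kappa>0$ there are real matrices $B_\lambda(x)$ of determinant $-1$, analytic in $x\in\mathbb R$ and in $\lambda$ for $|\ln\lambda|\le\kappa$, such that with $\lambda'=\lambda^{1/\sigma}$,

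$$B_\lambda(x+\sigma)=-A_\lambda(x)B_\lambda(x)J,\qquad B_\lambda(x+1)A_{\lambda'}(x/\sigma)=-JB_\lambda(x).\tag{4}$$

We construct $B_\lambda$ from one function that solves two difference equations, as Fedotov and Sandomirskiy did for the Maryland model [10]. The function is of the type introduced by Ruijsenaars [11]. It is a hyperbolic analogue of the $q$-exponential of Ismail and Zhang [12].

*Proof.* We seek an even solution of

$$\begin{aligned}f(x+\sigma)-f(x-\sigma)&=2\lambda\sin(\pi x)f(x),\\ f(x+1)-f(x-1)&=2\lambda'\sin(\pi x/\sigma)f(x).\end{aligned}\tag{5}$$

Let $S(t)=G(2,2\sigma;it)$ be the hyperbolic gamma function [11]. It is meromorphic and satisfies $S(-t)=1/S(t)$ and

$$\frac{S(t+\sigma)}{S(t-\sigma)}=2\cos\frac{\pi t}2,\qquad \frac{S(t+1)}{S(t-1)}=2\cos\frac{\pi t}{2\sigma}.$$

Its poles are simple and lie at $-(1+\sigma+2m+2l\sigma)$, with integers $m,l\ge0$. On vertical strips, $\ln|S(t)|=O(|t|)$ as $|\mathrm{Im}\,t|\to\infty$.

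Write $\lambda=e^{i\pi p}$ with $p$ imaginary and $|p|<1/2$. The even function $k(t)=S(t-\alpha-p)S(-t-\alpha-p)$ has poles only at $\pm(\alpha-p+2m+2l\sigma)$, and

$$\frac{k(t+\sigma)}{k(t-\sigma)}=\frac{\cos\frac\pi2(t-\alpha-p)}{\cos\frac\pi2(t+\alpha+p)}.\tag{6}$$

The modulus of this ratio is bounded above and below for $|\mathrm{Im}\,t|\ge1$. Hence $|k(t)|\le e^{C|t|}$ whenever $|\mathrm{Im}\,t|$ is large. The line $\Gamma=e^{i\pi/4}\mathbb R$ separates the two series of poles. Define

$$F(x)=\int_\Gamma E(x,t)k(t)\,dt,\qquad E(x,t)=\exp\frac{i\pi(2x^2+4xt+t^2)}{4\sigma}.$$

The integrand has Gaussian decay, so $F$ is entire and even in $x$, and analytic in $p$. On $x\in e^{-i\pi/4}\mathbb R$ it is a Gaussian times the Fourier transform of a nonzero integrable function. Thus $F\not\equiv0$.

For $f=F$, the difference of the two sides of the first equation in (5) is $\int_\Gamma(I_+-I_-)\,dt$, where

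$$I_\pm(t)=E(x,t)\,k(t)\,e^{\pm i\pi x}\big(e^{i\pi(\pm t+\sigma/2)}+i\lambda\big).$$

Equation (6) and $E(x,t+\sigma)=e^{i\pi(2x+t)}E(x,t-\sigma)$ give $I_+(t)=I_-(t+2\sigma)$. A pole of $k$ between $\Gamma$ and $\Gamma+2\sigma$ must have the form $\alpha-p+2m$, and there the last factor of $I_-$ vanishes. By Cauchy's theorem the integral is zero. The second equation follows in the same way, with the periods $1$ and $\sigma$ exchanged.

The coefficients in (5) are real. We take $f=\mathrm{Re}\,F$ or $f=\mathrm{Im}\,F$, whichever is not identically zero at $\lambda=1$. It remains so for $|\ln\lambda|\le\kappa$ if $\kappa$ is small. By direct substitution of (5), the matrix

$$\begin{pmatrix}-f(x-1)&f(x)\\ f(x-1-\sigma)&f(x-\sigma)\end{pmatrix}$$

satisfies (4). Its determinant therefore has periods $1$ and $\sigma$, and is constant. At $x=\alpha$ it equals $-f(\alpha)^2-f(1-\alpha)^2$.

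If this were zero, $f$ would vanish at $\alpha$, $\alpha-\sigma$, $\alpha-1$ and $\alpha-1-\sigma$. By (5) it would then vanish on the dense set $\alpha+\mathbb Z+\sigma\mathbb Z$. So the determinant is negative, and we normalize it to $-1$. ∎

Now define

$$Ty=y/\sigma\bmod1,\qquad M_\lambda(y)=B_\lambda(y)J^{\lfloor y/\sigma\rfloor}.$$

The map $T$ is ergodic [13]. Its invariant density $g$ is proportional to $1+\sigma$ on $[0,\sigma)$ and to $1$ on $[\sigma,1)$. From (4),

$$\begin{aligned}y<1-\sigma:&\quad T\tau y=Ty,&&\hat A_\lambda(y)M_\lambda(y)=\pm M_\lambda(\tau y),\\ y\ge1-\sigma:&\quad T\tau y=\tau^{-1}Ty,&&\hat A_\lambda(y)M_\lambda(y)=\pm M_\lambda(\tau y)\hat A_{\lambda'}(T\tau y)^{-1}.\end{aligned}$$

In the second line we used $\tau y<\sigma$ and $T\tau y+\sigma=y/\sigma-3$.

The chain thus splits into runs of four or five sites on which $Ty_j$ is constant. The runs are the sites of a chain with coupling $\lambda'$, read backwards. To iterate, put $\lambda_i=\lambda^{\sigma^{-i}}$ and assume $|\ln\lambda_n|\le\kappa$. Let

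$$P_n(y)=M_{\lambda_0}(y)M_{\lambda_1}(Ty)\cdots M_{\lambda_{n-1}}(T^{n-1}y).$$

The chain splits into *blocks* of $\asymp\sigma^{-n}$ consecutive sites, and the phases of a block form a full preimage $T^{-n}y'$. We number the blocks so that site $0$ lies in block $0$. Every zero mode has the form

$$\Phi_j=\pm P_n(y_j)c_k\quad(j\text{ in block }k),\qquad c_{k+1}=N_kc_k .\tag{7}$$

Here the $N_k$ are the matrices $\hat A_{\lambda_n}$ of the chain with phase $T^ny$. For odd $n$ that chain is read backwards, and the matrices are inverted. We denote the first row of $P_n(y_j)$ by $w_j$.

### C. The energy scale of a block

**Lemma 2.** There is no continuous field of real lines $s(x)$, $x\in\mathbb R$, with $s(x+1)=Js(x)$ and $s(x+\sigma)=A_\lambda(x)s(x)$.

*Proof.* Span $s(x)$ by a continuous unit vector $v(x)$. Then $v(x+1)=\pm Jv(x)$ with a fixed sign, and $A_\lambda(x)v(x)=\mu(x)v(x+\sigma)$ with $\mu$ continuous and nowhere zero. The relation $A_\lambda(x+1)=-JA_\lambda(x)J$ gives $\mu(x+1)=-\mu(x)$, which is impossible. ∎

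On symmetric matrix functions define

$$(\mathcal L_\lambda X)(y')=\sum_{Ty=y'}M_\lambda(y)^TX(y)M_\lambda(y).$$

We treat $[0,\sigma]$ and $[\sigma,1]$ as disjoint closed intervals, with one-sided limits at the endpoints.

**Lemma 3.** The operator $\mathcal L_1$ has an eigenfunction $X\asymp I$, continuous on both intervals, with eigenvalue $r\ge1/\sigma$. If $\kappa$ is small and $n\ge1$, every block satisfies

$$\sum_{j\in\text{block}}w_j^Tw_j\asymp r^nI.\tag{8}$$

*Proof.* Consider the symmetric matrix functions that are real on the two intervals, and bounded and analytic on fixed small complex neighbourhoods of them. The inverse branches of $T$ contract these neighbourhoods, so $\mathcal L_1$ is compact on this space. It preserves the cone of functions that are nonnegative on the intervals, and $I$ is an interior point of that cone.

Since $|\det P_n|=1$, we have $\mathrm{tr}\,\mathcal L_1^nI\gtrsim\sigma^{-n}$. The spectral radius $r$ is therefore at least $1/\sigma$. The Krein-Rutman theorem gives a nonzero $X\ge0$ with $\mathcal L_1X=rX$.

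Suppose $X(y')c=0$ for some $y'$ and some $c\ne0$. Then $X(y)P_n(y)c=0$ for all $y\in T^{-n}y'$ and all $n$. These points are dense, so $\det X\equiv0$. Also, $X$ cannot vanish identically on either interval, since it would then vanish on all preimages of that interval, and hence everywhere.

So $X$ has rank one except at finitely many points, and by analyticity its kernel extends to a continuous line field $s$ on each interval. By (7), $\hat A_1(y)s(y)=s(\tau y)$ on a dense set, and hence off a finite set. Extend $s$ to $\mathbb R$ by $s(x+1)=Js(x)$. Its jumps form a set that is finite modulo one and invariant under the irrational shift $\sigma$. There are therefore no jumps, contradicting Lemma 2. This proves $X\asymp I$.

It follows that $\mathcal L_\lambda X$ lies between the two bounds $(1\pm C|\ln\lambda|)\,rX$. Next let $e=(1,0)^T$. Then $\mathcal L_\lambda(ee^T)\asymp I$, because the first rows of $M_\lambda$ at two adjacent sites of a run have determinant $\pm1$. The sum in (8) is $\mathcal L_{\lambda_{n-1}}\cdots\mathcal L_{\lambda_0}(ee^T)$, and $\sum_{i<n}|\ln\lambda_i|\le\kappa$. This gives (8). ∎

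We define

$$z=\frac{\ln r}{\ln(1/\sigma)}.\tag{9}$$

### D. Coarse-graining the LDOS

We now estimate the broadened LDOS from the zero modes, in the spirit of Jitomirskaya and Last [14]. Let $\varepsilon=\eta r^n$ be the renormalized broadening. For sequences $c_k\in\mathbb R^2$ and a row vector $w$, put

$$Q(c)=\sum_k\Big(\varepsilon|c_k|^2+\frac{|\Delta_k|^2}{\varepsilon}\Big),\qquad\Delta_k=c_{k+1}-N_kc_k,\qquad \mathcal G(w)=\sup_c\frac{(wc_0)^2}{Q(c)}.$$

**Lemma 4.** If $n\ge1$ and $\varepsilon\le1$, then $\rho_0\asymp\mathcal G(w_0)$. The same holds on a ring, provided the bond that closes the ring is at least $C/\varepsilon$ blocks away from site $0$.

*Proof.* For arbitrary $\psi$, define $c(j)$ by $\Phi_j=\pm P_n(y_j)c(j)$, with the signs of (7). Then $\psi_j=\pm w_jc(j)$. Let $u=K\psi$. Since $\hat A^{-1}e=(0,1)^T$, passing site $j$ changes $c(j)$ by $\pm u_jw_j^\perp$, where $w_j^\perp$ is $w_j^T$ rotated by a right angle. At the end of block $k$ the result is also multiplied by $N_k$. We write $\|\cdot\|_k$ for the norm on block $k$.

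*Upper bound.* Given $\psi$, let $c_k$ be the value of $c(j)$ at one site of block $k$, with $c_0=c(0)$. By (8) and Cauchy-Schwarz, $|c(j)-c_k|^2\lesssim r^n\|u\|_k^2$ throughout the block. Using (8) again,

$$|\Delta_k|^2\lesssim r^n(\|u\|_k^2+\|u\|_{k+1}^2),\qquad r^n|c_k|^2\lesssim\|\psi\|_k^2+r^{2n}\|u\|_k^2 .$$

Hence $Q(c)\lesssim\eta\|\psi\|^2+\|u\|^2/\eta$, and (2) gives $\rho_0\lesssim\mathcal G(w_0)$.

*Lower bound.* Given $c$, keep $c(j)=c_0$ on block $0$. In a block $k>0$ we choose $u$ to produce the change $\Delta=\Delta_{k-1}$. In a block $k<0$ we produce $\Delta=N_k^{-1}\Delta_k$. By (8) the least-squares choice has $\|u\|_k^2\lesssim r^{-n}|\Delta|^2$, and all its partial changes are $O(|\Delta|)$. Thus $\|\psi\|_k^2\lesssim r^n(|c_k|^2+|\Delta|^2)$. The resulting $\psi$ satisfies $\psi_0=\pm w_0c_0$ and $\eta\|\psi\|^2+\|u\|^2/\eta\lesssim Q(c)$.

*Rings.* Multiplying $c_k$ by $(1-\varepsilon|k|)_+$ preserves $c_0$. The new value of $Q$ is at most a constant times the sum of the old terms with $|k|\le1/\varepsilon+1$. Both bounds can therefore be carried out within $C/\varepsilon$ blocks of the origin. ∎

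**Lemma 5.** Let $\varepsilon\le1$ and $|\ln\lambda_n|\le\kappa$.

(a) In all cases, $\varepsilon|w|^2\lesssim\mathcal G(w)\le|w|^2/\varepsilon$.

(b) If all products of consecutive $N_k$ are uniformly bounded, then $\mathcal G(w)\asymp|w|^2$. This holds when $\ln\lambda_n\le-\sigma\kappa$.

(c) If $\ln\lambda_n\ge\sigma\kappa$, then $\mathcal G(w)\lesssim\varepsilon|w|^2\,\Theta(T^ny)^2$, where $\Theta\ge1$ and $\int_0^1\ln\Theta\le C$.

*Proof.* For (a), test with a sequence supported at $k=0$, and use $Q\ge\varepsilon|c_0|^2$. For the first statement of (b), a bounded change of frame makes every $N_k$ the identity. The minimum of $Q$ at fixed $c_0$ is then $\sqrt{4+\varepsilon^2}\,|c_0|^2$.

The remaining statements use a factorization of the off-critical Hamiltonian, related to the chiral gauge [15]. Let $Y,W$ be unitary with $WY=qYW$ and $q=e^{\pm2\pi i\alpha}$. For $0<\mu<1$ put

$$d(\zeta)=-\sum_{m\ge1}\frac{(\mu\zeta)^m}{m(1-q^{2m})},\qquad D=\exp\big[d(W)-d(qW)^*\big].$$

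Since $d(\zeta)-d(q^2\zeta)=\ln(1-\mu\zeta)$, we have $D^*YD=Y(1-\mu W)$. Since $|1-q^{2m}|\gtrsim1/m$, both $D$ and $D^{-1}$ are Laurent series in $W$ with exponentially decaying coefficients. The decay is uniform for $\mu\le e^{-\sigma\kappa}$.

Let $U$ be the lattice shift and let $Z$ be multiplication by $e^{i(2\pi\alpha j+\phi)}$. The renormalized Hamiltonian is $H=-(U+U^*)+\lambda_n(Z+Z^*)$.

For $\lambda_n<1$, take $Y=U$, $W=U^*Z$ and $\mu=\lambda_n$. Then $H=-D^*(U+U^*)D$. The operator $D^{-1}$ is invertible on $\ell^\infty$, so it maps the free zero modes to two independent bounded zero modes. Their Wronskian is nonzero and continuous in $(\phi,\lambda_n)$, and so is bounded away from zero. The transfer matrices are thus uniformly bounded, which proves (b).

For $\lambda_n>1$, take $Y=Z$, $W=Z^*U$ and $\mu=1/\lambda_n$. Then $H=\lambda_nD^*(Z+Z^*)D$. For almost every $\phi$, the equation $H\chi_j=\delta_j$ has a solution with

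$$\|\chi_j\|\lesssim\sum_m\frac{e^{-|m|/C}}{|\cos(2\pi\alpha(j+m)+\phi)|}.$$

In particular $\langle\|\chi_j\|^{1/2}\rangle\le C$, and $|\psi_j|\le\|\chi_j\|\,\|K\psi\|$ for every $\psi\in\ell^2$.

Up to signs and orientation, the first components of the $c_k$ form a sequence $\psi$ on the renormalized chain with $\|K\psi\|^2\lesssim\sum|\Delta_k|^2$. The second component of $c_0$ differs from $\pm\psi_{-1}$ by $O(|\Delta_0|+|\Delta_{-1}|)$. Hence

$$|c_0|^2\lesssim\Theta^2\sum_k|\Delta_k|^2\le\varepsilon\,\Theta^2Q(c),\qquad \Theta=1+\|\chi_0\|+\|\chi_{-1}\|.$$

This proves (c). ∎

### E. Typical amplitudes and the derivation of Eq. (3)

Let $P_n^c$ denote $P_n$ at the critical coupling $\lambda=1$. Its Lyapunov exponent is

$$\gamma=\lim_{n\to\infty}\frac1n\int\ln\|P_n^c(y)\|\,g(y)\,dy\ \ge0 .$$

**Lemma 6.** Uniformly for $|\ln\lambda_n|\le\kappa$, we have $\int_0^1\ln|e^TP_n(y)|\,dy=\gamma n+o(n)$.

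*Proof.* First take $\lambda=1$. By Oseledets' theorem, $n^{-1}\ln|e^TP_n^c(y)|$ tends to $\gamma$ or to $-\gamma$ for almost every $y$. Suppose $\gamma>0$ and the limit is $-\gamma$ on a set of positive measure. By Poincaré recurrence, for almost every $y$ in this set, some $y_j$ with $j\ge1$ is in the set too.

For large $n$, the sites $0$ and $j$ lie in the same or in adjacent blocks. The zero modes (7) with $|c_0|=1$ then have $\psi_0\to0$ and $\psi_j\to0$ as $n\to\infty$. Now $\psi_j=a_j(y)\psi_0+b_j(y)\psi_{-1}$, where $b_j$ is a nonzero trigonometric polynomial. Outside a countable set of $y$, this forces $\psi_{-1}\to0$. Hence $P_n^c(y)\to0$, contradicting $|\det P_n^c|=1$. The limit is therefore $\gamma$ almost everywhere.

For $\lambda\ne1$ we use a perturbation argument like Ruelle's [16]. Fix a small $\vartheta>0$. For almost every $y$ and all large $n$,

$$\|P^c_{j-i}(T^iy)\|\le e^{\gamma(j-i)+\vartheta n}\qquad(0\le i\le j\le n).\tag{10}$$

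To see this, choose $m$ with $m^{-1}\int\ln\|P^c_m\|\,g<\gamma+\vartheta/2$. Cut the product into pieces of length $m$ and average over the $m$ possible offsets. The logarithm of its norm is then at most $m^{-1}\sum_{l=i}^{j-1}\ln\|P^c_m(T^ly)\|+C_m$, and Birkhoff's theorem gives (10).

Let $n'=n-\lceil4\vartheta n/\ln(1/\sigma)\rceil$. For $i<n'$ we have $\|M_{\lambda_i}-M_1\|\le Ce^{-4\vartheta n}$. Expanding $P_{n'}$ in these differences and using (10) gives

$$\|P_{n'}-P^c_{n'}\|\le e^{\gamma n'+\vartheta n}\big[(1+Ce^{-3\vartheta n})^n-1\big]\lesssim n\,e^{\gamma n'-2\vartheta n}.$$

This is negligible compared with $|e^TP^c_{n'}|\ge e^{\gamma n'-\vartheta n}$. The last $n-n'$ factors change the logarithm by $O(\vartheta n)$.

Thus $n^{-1}\ln|e^TP_n(y)|\to\gamma$ for almost every $y$, uniformly in $\lambda$. These functions are uniformly bounded, so their integrals converge as well. ∎

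*Derivation of (3).* Let $n$ be the largest integer with $|\ln\lambda_n|\le\kappa$ and $\eta r^n\le1$. Then

$$\sigma^{-n}\asymp\ell,\qquad\varepsilon\asymp\eta\ell^z,$$

and either $\varepsilon>1/r$ or $|\ln\lambda_n|>\sigma\kappa$.

For $\lambda\le1$, Lemmas 4 and 5(a,b) give $\rho_0\asymp|e^TP_n(y)|^2$. We integrate over $y$ by changing variables to $T^ny$ and applying (8). With Lemma 6, this yields

$$\rho_{avg}\asymp(\sigma r)^n\asymp\ell^{z-1},\qquad\ln\rho_{typ}=2\gamma n+o(n).$$

For $\lambda\ge1$, Aubry duality [1] gives $\rho_{avg}(\lambda,\eta)=\lambda^{-1}\rho_{avg}(1/\lambda,\eta/\lambda)$, so again $\rho_{avg}\asymp\ell^{z-1}$. The distribution of $T^ny$ has a uniformly bounded density. Lemmas 4, 5(a,c) and 6 therefore give

$$\ln\rho_{typ}=\ln\varepsilon+2\gamma n+o(n).$$

This is (3), with

$$\beta=\frac{\ln(\sigma r)-2\gamma}{\ln(1/\sigma)}.\tag{11}$$

### F. The inequalities $z>1$ and $\beta>0$

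Throughout this subsection $\lambda=1$.

**Lemma 7.** The average LDOS is unbounded as $\eta\to0$. Hence $z>1$.

*Proof.* Let $G=\langle\delta_0,(H-i\eta)^{-1}\delta_0\rangle$, and let $m_\pm$ be the two half-line Green's functions. Let $\Lambda(\eta)$ be the Lyapunov exponent of the chain at energy $i\eta$. We use three standard facts:

- the Thouless formula gives $\Lambda'=\langle\mathrm{Im}\,G\rangle=\pi\rho_{avg}$;
- $\langle\ln(1+\eta/\mathrm{Im}\,m_\pm)\rangle=2\Lambda$ [17];
- $\Lambda(0)=0$, because the Lyapunov exponent vanishes on the critical spectrum [3], which contains $0$ since $\rho_{avg}\gtrsim1$.

As in Kotani theory [17], put $n_\pm=\mathrm{Im}\,m_\pm+\eta/2$. From $\ln(1+x)\ge x/(1+x/2)$ we get $\langle1/n_\pm\rangle\le2\Lambda/\eta$. Also

$$\frac{|G|^2}{\mathrm{Im}\,G}=\frac1{n_++n_-}\le\frac14\Big(\frac1{n_+}+\frac1{n_-}\Big).$$

Hence $\langle(\mathrm{Re}\,G)^2/\mathrm{Im}\,G\rangle\le\Lambda/\eta-\Lambda'$.

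The averaged diagonal element of $H(H-i\eta)^{-1}$ has real part $1-\eta\Lambda'$. By self-duality, hopping and potential contribute equally to it. So $\langle2\cos\phi\,\mathrm{Re}\,G\rangle=(1-\eta\Lambda')/2$, and Cauchy-Schwarz gives

$$\Lambda'\,(\Lambda/\eta-\Lambda')\ge(1-\eta\Lambda')^2/16 .$$

Suppose $\Lambda'$ is bounded. Then $-\eta\,(\Lambda/\eta)'$ is bounded below by a positive constant for small $\eta$, so $\Lambda/\eta\to\infty$. But a bounded $\Lambda'$ and $\Lambda(0)=0$ imply that $\Lambda/\eta$ is bounded, a contradiction. ∎

**Lemma 8.** There is no constant $C$ for which zero modes satisfy $C^{-1}\le|\Phi_j|\le C$ on arbitrarily long intervals.

*Proof.* Otherwise, centring the intervals and passing to a limit gives such a zero mode on all of $\mathbb Z$, at some phase $x_*$. Consider the pairs (phase, initial line) whose solution satisfies $|\Phi_j|\le C^2|\Phi_0|$ for all $j$. They form a closed set, whose projection contains the dense set $x_*+\mathbb Z+\sigma\mathbb Z$. So every phase has a nonzero bounded zero mode.

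Suppose some phase has two independent bounded zero modes. By density of its orbit, the transfer matrices are then uniformly bounded at all phases. Lemmas 4 and 5(b), with $n=1$, give $\rho_0\lesssim1$ for all small $\eta$. This contradicts Lemma 7.

The bounded zero mode is therefore unique up to a factor at every phase. Its initial line has a closed graph, and so is continuous. By uniqueness it has both invariance properties of Lemma 2, which is again a contradiction. ∎

*Proof that $\beta>0$.* We use a relative entropy argument of the Furstenberg-Ledrappier type [18]. Write $|c|_y^2=c^TX(y)c$. Given $y'$ and a unit vector $c$, define two probability distributions on $T^{-m}y'$:

$$p_0(y)=\frac{\sigma^mg(y)}{g(y')},\qquad p_1(y)=\frac{|P_m(y)c|_y^2}{r^m|c|_{y'}^2}.$$

Their relative entropy $\mathcal D_m(y',c)=\sum p_0\ln(p_0/p_1)$ is nonnegative. It is continuous on the compact space of phases and lines. Since $P_{m+l}(y)=P_l(y)P_m(T^ly)$,

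$$\mathcal D_{m+l}(y',c)=\mathcal D_m(y',c)+\sum_{T^my=y'}p_0(y)\,\mathcal D_l\big(y,P_m(y)c\big).\tag{12}$$

Suppose that $\mathcal D_m(y',c)=0$ for all $m$ at some point $(y',c)$. Then $p_1=p_0$, so $|P_m(y)c|^2\asymp(\sigma r)^m$ throughout the block $T^{-m}y'$. Lemma 8 excludes this.

The increasing open sets $\{\mathcal D_m>0\}$ therefore cover the compact space. So there are $m$ and $\delta>0$ with $\mathcal D_m\ge\delta$ everywhere. By (12), $\mathcal D_n\ge\delta\lfloor n/m\rfloor$. Integrating over $y'$ with weight $g$ gives

$$\int\ln|P_n(y)c|^2\,g(y)\,dy=n\ln(\sigma r)-\int\mathcal D_n(y',c)\,g(y')\,dy'+O(1).$$

The average of $\ln|Pc|$ over unit vectors $c$ is at least $\ln(\|P\|/2)$. Hence $2\gamma\le\ln(\sigma r)-\delta/m$, and (11) gives $\beta>0$. This completes the proof of the Theorem. ∎

### G. Finite-size scaling

We now return to the rings and the broadening used in Ref. [5].

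**Corollary.** Consider rings of length $L\to\infty$ with $\eta\asymp1/L$. If $|h-2|=L^{-s+o(1)}$ with $s>0$, then

$$\lim_{L\to\infty}\frac{\ln R}{\ln L}=-\beta\min(s,1/z)-\begin{cases}0,&h<2,\\(1-zs)_+,&h>2.\end{cases}\tag{13}$$

At $h=2$ the limit is $-\beta/z$. If the scaling form (1) holds asymptotically with a positive continuous $\bar X$, its exponents must be

$$\nu_{\rm fit}=z>1,\qquad a=\beta/z .$$

*Proof.* Here $\ell=L^{\min(s,1/z)+o(1)}$. By Lemma 4, the LDOS of the ring is comparable to that of the infinite chain, except within $O(\ell/\varepsilon)=O(L\ell^{1-z})$ sites of the closing bond. At every site $\eta\lesssim\rho_j\le1/\eta$. The two values of $\ln\rho_{typ}$ thus differ by $O(1+\ell^{1-z}\ln L)=O(1)$.

Cutting a bond is a rank-two perturbation. So the averaged integrated densities of states of the ring and the chain differ by $O(1/L)$, uniformly in energy. Integration by parts shows that the two values of $\rho_{avg}$ differ by $O(1/(\eta L))=O(1)$, which is negligible against $\ell^{z-1}$. Equation (13) now follows from (3).

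In (1), the case $h=2$ fixes $a=\beta/z$. On the extended side, (13) then requires

$$\bar X\big(-L^{1/\nu_{\rm fit}-s}\big)=L^{\beta(1/z-s)_++o(1)} .$$

Taking $s>1/\nu_{\rm fit}$ shows that $1/\nu_{\rm fit}\ge1/z$. If this inequality were strict, a value of $s$ between the two would give $\bar X(-x)=x^{o(1)}$ as $x\to\infty$. That contradicts the case $s<1/z$, because $\beta>0$. ∎

The physical reason is that, at the transition, the broadening limits an excitation to a length $L^{1/z}\ll L$. The system size enters only through $\eta$.

## IV. LDOS for the interacting AA model

For $V\ne0$, Ref. [5] uses the LDOS in many-body eigenstates at the fixed broadening $\eta=0.01$, and finds the best collapse at $a\approx0$. The following bound shows that a positive $a$ is impossible in that setting.

In any eigenstate, the spectral function at site $j$ is a probability measure. Its second moment is $\langle\{O,O^\dagger\}\rangle$, where $O=[c_j,H]$ has norm at most $2+h+2|V|$. Jensen's inequality in the variable $\omega^2$ gives

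$$\frac{\eta}{\eta^2+2(2+h+2|V|)^2}\le\pi\rho_j\le\frac1\eta .$$

Hence, for every $L$ and every choice of eigenstates,

$$R\ge\frac{\eta^2}{\eta^2+2(2+h+2|V|)^2}.$$

The ratio can vanish in the thermodynamic limit only if $\eta$ is also sent to zero. The bound does not rule out a singularity of $R$ at fixed $\eta$, and it does not determine the exponent of the many-body localization transition.

## V. Conclusions and Discussions

For the non-interacting AA chain, the scaling law (3) replaces the numerical inequality $\nu\ge1$. The ratio of typical to average LDOS is governed by a length with exponent exactly one, and it vanishes with a strictly positive exponent $\beta$. Equations (9) and (11) express $z$ and $\beta$ through the leading eigenvalue and the Lyapunov exponent associated with one explicit matrix function. The relation $\beta=\nu(\alpha_0-1)$ of scaling theory [4] holds, if $\alpha_0-1$ is read as the exponent of the critical decay of $R$ with length.

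The Corollary changes the interpretation of the earlier fit. With $\eta\propto1/L$, the value $1.48$ of Ref. [5] is a finite-size estimate of $z$, for which independent numerics give about $1.83$ [6]. The product $a\nu_{\rm fit}$ still equals $\beta$, so the value $0.26$ reported there is an estimate of the exponent (11). We have not evaluated either exponent numerically, and our error term does not exclude subpower corrections to $R$.

The proof applies unchanged when the integer $4$ in $1/\sigma=4+\sigma$ is replaced by any positive even integer. This covers, for example, $\alpha=1/\sqrt2$. We have not treated other energies or general frequencies. For the many-body localization transition, our results suggest varying $\eta$ as a second scaling variable before a fitted exponent is used to identify a universality class.
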